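\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{TheoremIntro}{Theorem}
\renewcommand\theTheoremIntro{\Alph{TheoremIntro}}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}

\newcommand\kk{\Bbbk}
\DeclareMathOperator\soc{soc}
\let\top\relax
\DeclareMathOperator\top{top}
\DeclareMathOperator\rad{rad}
\DeclareMathOperator\rank{rank}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ext{Ext}
\newcommand\Db{\mathrm{D}^b}

\title{Homological characterizations of string algebras\\ and of gentle algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a finite dimensional algebra, of any representation type,
is a string algebra exactly when the middle term of each extension of
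indecomposable modules has at most two direct factors that are not fixed
by the Auslander--Reiten translation. The same condition on mapping cones
in the bounded derived category characterizes gentle algebras.
\end{abstract}

The ground field $\kk$ is algebraically closed and, unless we say
otherwise, algebras and modules have finite dimension. A \emph{direct
factor} is an indecomposable direct summand, and direct factors are
counted with multiplicity.

\medskip

String algebras are defined by the existence of a presentation of a
certain shape, and one would like to recognize them from their modules
instead. In finite representation type this can be done. Skowro\'nski
and Waschb\"usch~\cite{SW}, building on work of Auslander and
Reiten~\cite{AR1}, characterized the representation-finite special
biserial algebras by their almost split sequences.
Su\'arez-\'Alvarez~\cite{SA} showed that a representation-finite algebra
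is a string algebra exactly when no extension of indecomposable modules
has more than two direct factors in the middle.

He also asked what becomes of this in infinite type. He proved that the
number of factors is unbounded over non-domestic string algebras, and
left the domestic case open. It is unbounded there too
(Proposition~\ref{prop:bands}). The factors responsible are band modules,
which the Auslander--Reiten translation $\tau$ fixes, and our main result
says that discounting such factors is all that is needed.

\begin{TheoremIntro}\label{thm:string}
The following conditions on an algebra $A$ are equivalent.
\begin{enumerate}
\item[(a)] $A$ is a string algebra.
\item[(b)] The middle term of each extension of indecomposable
$A$-modules has at most two direct factors lying outside homogeneous
tubes.
\item[(c)] The middle term of each extension of indecomposable
$A$-modules has at most two direct factors $X$ with $\tau X\not\cong X$.
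\end{enumerate}
\end{TheoremIntro}

Nothing is assumed about the representation type, not even tameness. A
representation-finite algebra has no homogeneous tubes, so the theorem
contains that of~\cite{SA}. The implication from (a) to (b) is a count of
ranks, and the work lies in going from (c) to~(a). The main obstacle is
the axiom (S2) recalled below, which~\cite{SA} singles out as the
difficult one and obtains from~\cite{AR1} using finiteness. We construct
a string presentation one power of the radical at a time, and turn each
obstruction into an extension with three forbidden factors.

For this we need a condition that passes to quotient algebras. Call an
indecomposable module $X$ \emph{balanced} if $\tau X\cong X$ or $X$ is
projective-injective. Call a module a \emph{diamond} if its top and socle
are simple and its radical modulo its socle is a direct sum of two
non-zero uniserial modules. Let $\Pi$ be the sum of the
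projective-injective diamonds among the indecomposable summands of~$A$;
its socle is an ideal.

\begin{TheoremIntro}\label{thm:balanced}
The algebra $A/\soc\Pi$ is a string algebra if and only if the middle
term of each extension of indecomposable $A$-modules has at most two
unbalanced direct factors.
\end{TheoremIntro}

These algebras include all special biserial algebras~\cite{SW}.

There is also a derived version. Call an indecomposable object $X$ of the
bounded derived category $\Db(A)$ \emph{invariant} if there is an almost
split triangle $X\to E\to X\to X[1]$.

\begin{TheoremIntro}\label{thm:gentle}
An algebra $A$ is gentle if and only if the cone of each morphism between
indecomposable objects of $\Db(A)$ has at most two direct factors that
are not invariant.
\end{TheoremIntro}

This condition refers only to the triangulated category. It therefore
explains, and proves anew, the theorem of Schr\"oer and
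Zimmermann~\cite{SZ} that gentle algebras are closed under derived
equivalence.

Cones and extensions over gentle algebras have been computed for standard
basis morphisms in \cite{CPS1,CPS2,BDMTY}; those results go from the
presentation to the category. In the opposite direction, K\"ulshammer
\cite{Ku} characterizes biserial algebras by means of subalgebras and the
quiver~$D_4$, and the recent work on magnitude~\cite{BHK,En} concerns
finite type. The relations we remove in the last step of
Section~\ref{sect:layers} are of the kind that appears in the structure
theory of Vila-Freyer and Crawley-Boevey~\cite{VC}, which we do not use.
The extension in Lemma~\ref{lem:three} and the use of the almost split
sequence of a diamond are adapted from~\cite{SA}.

\bigskip

\noindent\textit{Conventions.} Algebras are basic and modules are right
modules. We write $Q$ for the quiver of $A$ and $J$ for its radical. In a
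path $\alpha\beta$ the arrow $\alpha$ comes first. The simple, projective
and injective modules at a vertex $i$ are $S_i$, $P_i=e_iA$ and $I_i$,
and $[X,Y]=\dim\Hom_A(X,Y)$. To \emph{choose the arrows} is to choose
elements of the spaces $e_iJe_j$ that lift a basis of $J/J^2$. This gives
a presentation $A=\kk Q/I$, which is a \emph{string presentation} if $I$
is spanned by paths and
\begin{enumerate}
\item[(S1)] at most two arrows start, and at most two end, at each vertex;
\item[(S2)] for each arrow $\alpha$, at most one path $\alpha\beta$ and
at most one path $\gamma\alpha$ of length two lie outside~$I$.
\end{enumerate}
The indecomposable modules are then the string modules $M(w)$ and the
band modules, and the latter lie in homogeneous tubes \cite{BR,WW}. A
graded module over a graded algebra is indecomposable as soon as it has
no graded decomposition~\cite{GG}. The conditions in our theorems are
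self-dual, and \emph{dually} means that we pass to the opposite algebra.

\section{Balanced modules}\label{sect:balanced}

The name is explained by the following description, which does not
mention~$\tau$.

\begin{Lemma}\label{lem:hom}
An indecomposable module $X$ is balanced if and only if $[X,Y]-[Y,X]$
depends only on the dimension vector of~$Y$. In particular, an
indecomposable module that is unbalanced over a quotient of $A$ is
unbalanced over~$A$.
\end{Lemma}

\begin{proof}
If $P'\to P\to X\to0$ is a minimal projective presentation, then
$[X,Y]-[Y,\tau X]=[P,Y]-[P',Y]$ for all~$Y$, by~\cite{AR2}. The condition
thus says that $[Y,\tau X]-[Y,X]$ is a linear function of the dimension
vector, that is, that it equals $[Y,I']-[Y,I'']$ for some injective
modules $I'$ and~$I''$. A module $Z$ is determined by the function
$[-,Z]$, by~\cite{Au}, so this means that
$\tau X\oplus I''\cong X\oplus I'$. As $\tau X$ has no injective direct
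factor, such $I'$ and $I''$ exist exactly when $\tau X\cong X$, or
$\tau X=0$ and $X$ is injective.
\end{proof}

We say that $A$ has \emph{property} (B) if the middle term of each
extension of indecomposable $A$-modules has at most two unbalanced direct
factors. By the lemma, \emph{property} (B) \emph{passes to quotient
algebras}.

\begin{Lemma}\label{lem:tests}
An indecomposable module $X$ is unbalanced in each of the following cases
and in their duals.
\begin{enumerate}
\item[(i)] $X$ is projective but not injective.
\item[(ii)] $\top\Omega X$ is non-zero and not isomorphic to $\soc X$.
\item[(iii)] $X$ is simple and its block is not of the form
$\kk[x]/(x^m)$.
\item[(iv)] $X=\rad U$ with $U$ uniserial of length three, and at least
two arrows start at the vertex of $\top X$.
\item[(v)] $X$ has length three, simple socle and top $S_u\oplus S_v$,
and the out-degrees of $u$ and $v$ add up to at least three.
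\end{enumerate}
\end{Lemma}

\begin{proof}
Case (i) is clear, and (ii) follows from $\soc\tau X\cong\top\Omega X$.
By (ii) and its dual, the vertex of a balanced simple module meets either
no arrow or just one loop, and this gives~(iii).

If $XJ^2=0$ and $P$ is the projective cover of $X$, then $\top\Omega X$
maps onto the kernel of $PJ/PJ^2\to XJ$. In case (v) this kernel has
length at least two, so (ii) applies. In case (iv) it is non-zero, so if
$X$ were balanced there would be two arrows from the vertex of $\top X$
to the vertex $j$ of $\soc X$. Embed $U$ in~$I_j$. Then $U/X$ and
$(\soc^2I_j)/X$ are non-zero semisimple submodules of $I_j/X$ that meet
trivially, and the dual of (ii) gives a contradiction.
\end{proof}

\section{Middle terms with at most two unbalanced factors}
\label{sect:quadratic}

In this section and the next, $A$ is a connected algebra with
property~(B) that is not of the form $\kk[x]/(x^m)$. In particular its
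simple modules are unbalanced. The algebras $A/J^2$ and $A/J^3$ are
graded by path length.

\begin{Lemma}\label{lem:three}
There are at most two isomorphism classes of unbalanced indecomposable
modules of length two with a given socle, and dually. In particular $Q$
satisfies \textup{(S1)}.
\end{Lemma}

\begin{proof}
Suppose that $E_1$, $E_2$, $E_3$ are three of them. Give $E_s$ a basis
$x_s$, $y_s$, in degrees $0$ and~$1$, and write
$x_s\alpha=\ell_s(\alpha)y_s$. The linear forms $\ell_s$ on $J/J^2$ are
pairwise non-proportional. Let $Y$ be the quotient of
$E_1\oplus E_2\oplus E_3$ by the simple submodule spanned by
$y_1+y_2+y_3$. It is enough to show that $Y$ is indecomposable.

A non-zero linear form $\phi$ on $Y_1$ is non-zero on at least two of
the~$y_s$, so the map $x\mapsto\phi(x\,\cdot\,)$ from $Y_0$ to
$(J/J^2)^*$ has rank at least two. A graded summand of $Y$ that is
non-zero in degree $1$ therefore has dimension at least two in
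degree~$0$. As $\dim Y_0=3$, in any graded decomposition one summand
contains~$Y_1$, and the other consists of elements $\sum c_sx_s$ killed
by~$J$. For such an element $c_1\ell_1=c_2\ell_2=c_3\ell_3$, so it is
zero.

If three arrows end at a vertex, the three corresponding modules of
length two are unbalanced by the dual of Lemma~\ref{lem:tests}(ii). This
and the dual argument give~(S1).
\end{proof}

\begin{Lemma}\label{lem:chain}
Let $E_1$ and $E_2$ be unbalanced modules with simple tops and simple
socles. If they have a common quotient $Y$ of length at least two, then
one of them is a quotient of the other.
\end{Lemma}

\begin{proof}
Choose surjections $f_s\colon E_s\to Y$ and a simple submodule
$S\subseteq\rad Y$. The kernel of $E_1\oplus E_2\oplus S\to Y$ is
isomorphic to
\[
X=\{(x_1,x_2)\in E_1\oplus E_2: f_1x_1+f_2x_2\in S\}.
\]
By property (B) it is decomposable. Its socle has length at most two, so
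it is a sum of two modules with simple socle. One of these contains an
element $(x_1,x_2)$ with $f_1x_1\notin\rad Y$, and then each $x_s$
generates~$E_s$. The submodule generated by $(x_1,x_2)$ maps onto both
$E_1$ and $E_2$. Having a simple socle, it maps injectively to one of
them.
\end{proof}

\begin{Lemma}\label{lem:rad}
Let $B=A/J^3$. If $P$ is an indecomposable projective $B$-module, each
direct factor of $\rad P$ has a simple socle. Dually, if $I'$ is an
indecomposable injective $B$-module, each direct factor of $I'/\soc I'$
has a simple top.
\end{Lemma}

\begin{proof}
Write $\rad P=X\oplus X'$ as graded modules, with $X$ indecomposable, and
suppose that $\soc X$ is not simple. Then $X$ is generated in degree~$1$,
its socle is $X_2$, and $\dim X_1\leq2$ by~(S1). Choose two linearly
independent forms on $X_2$, each supported at one vertex. They determine
two graded quotients $E_1$ and $E_2$ of $X$ with simple socles in
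degree~$2$, and the image of the map $g\colon X\to E_1\oplus E_2$
contains the socle. Consider the sequence
\[
0\longrightarrow X\longrightarrow P\oplus E_1\oplus E_2
\longrightarrow Y\longrightarrow0
\]
given by the inclusion and $g$. The space $Y_0$ has dimension one, and
$Y_{\geq1}=X'\oplus E_1\oplus E_2$. In a graded decomposition of $Y$, the
summand that contains $Y_0$ contains $X'\oplus g(X)$, hence the socle of
$Y_{\geq1}$. The other summand lies in $Y_{\geq1}$ and so is zero. Thus
$Y$ is indecomposable.

We reach a contradiction by showing that the three middle factors are
unbalanced over~$B$. For $P$ this is Lemma~\ref{lem:tests}(i). Suppose
that $E_s$ has length three, so that $\top E_s=\top X=S_u\oplus S_v$. If
$u$ and $v$ both had out-degree one, then $X$, which has length at least
four, would be a direct sum of two modules of length two. So
Lemma~\ref{lem:tests}(v) applies. Suppose finally that $E_s$ has length
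two. It is not projective over $A/J^2$, for otherwise it would split
off~$X$. Two arrows therefore start at its top, and it is the radical of
a uniserial quotient of~$P$. So Lemma~\ref{lem:tests}(iv) applies.
\end{proof}

\begin{Lemma}\label{lem:tail}
Let $n\geq2$. A diamond $P$ of Loewy length $n+1$ that is
projective-injective over $A/J^{n+1}$ is projective-injective over~$A$.
\end{Lemma}

\begin{proof}
We have $P=P_i/P_iJ^{n+1}$ for some $i$, and $\soc P=PJ^n$. Suppose that
$P_iJ^{n+1}$ is not zero, let $N$ be a maximal submodule of it, and put
$M=P_i/N$. The preimage $MJ^n$ of $\soc P$ has length two and is not
semisimple, so $\soc M$ is simple and $M/\soc M=P$.

Let $I'$ be the injective envelope of $\soc^3M$ over $A/J^3$. Then
$I'/\soc I'$ contains $\soc^2P$, which has a simple socle and a top of
length two. By (S1) the module $\soc^2P$ is injective over $A/J^2$, so it
is a direct factor of $I'/\soc I'$. This contradicts
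Lemma~\ref{lem:rad}. Hence $P$ is projective and, dually, injective.
\end{proof}

We can now start the construction of a string presentation.

\begin{Proposition}\label{prop:quadratic}
If $A$ has no projective-injective diamond, then the arrows can be chosen
so as to give a string presentation of $B=A/J^3$.
\end{Proposition}

\begin{proof}
Suppose first that the radical of some $P=e_iB$ has a direct factor that
is not uniserial. By Lemma~\ref{lem:rad} and (S1), that factor is all of
$\rad P$, and $P$ is a diamond of Loewy length three. Let $S_j$ be its
socle and $I'\supseteq P$ its injective envelope over $B$, graded in
degrees $0$, $1$ and~$2$. By (S1), $I'$ and $P$ agree in degree~$1$. The
part of $I'$ in degree $0$ at the vertex $i$ is dual to
$e_i(J^2/J^3)e_j$, so it is spanned by the generator of~$P$. In a graded
decomposition of $I'/\soc I'$ this generator therefore lies in one
summand, and that summand contains the socle. Hence $I'/\soc I'$ is
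indecomposable, and its top is simple by Lemma~\ref{lem:rad}. It follows
that $I'=P$, and Lemma~\ref{lem:tail} contradicts the hypothesis.

The radical of each $e_iB$ is thus a direct sum of uniserial modules.
Taking one basis vector in the socle of each summand of length two, we
get a basis $(y_s)$ of $J^2/J^3$ such that
\[
\alpha\beta=\sum_s\ell_s(\alpha)\,m_s(\beta)\,y_s
\qquad\text{for all $\alpha,\beta\in J/J^2$}.
\]
Here the $\ell_s$ and $m_s$ are non-zero linear forms, each supported on
one of the spaces $e_u(J/J^2)e_v$, and the $\ell_s$ are linearly
independent. The span of the $m_s$ is the annihilator of
$\{\beta:J\beta\subseteq J^3\}$, so it does not depend on the expression.
The dual argument gives an expression of the same length with independent
second factors. Hence the $m_s$ are linearly independent too.

For each $s$ there is a uniserial module $U$ of length three such that
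the arrows act on $U/\soc U$ through $\ell_s$ and on $\rad U$
through~$m_s$. Suppose that $e_u(J/J^2)e_v$ has dimension two. By
Lemma~\ref{lem:tests}(iv) and its dual, each of the forms $\ell_s$ or
$m_s$ supported on this space defines an unbalanced module of length two
with socle~$S_v$. By Lemma~\ref{lem:three} these forms lie on at most two
lines. We can therefore choose the arrows so that every $\ell_s$ and
every $m_s$ is a multiple of a coordinate function. The paths of length
two that are non-zero in $B$ are then multiples of the $y_s$, one for
each~$s$, and no two of them have the same first arrow or the same last
arrow.
\end{proof}

\section{The higher powers of the radical}\label{sect:layers}

\begin{Proposition}\label{prop:layers}
Suppose that $A$ has no projective-injective diamond, and let $n\geq3$.
If the arrows can be chosen so as to give a string presentation of
$A/J^n$, then they can be chosen so as to give one of $B=A/J^{n+1}$.
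\end{Proposition}

\begin{proof}
Fix arrows that give a string presentation of $A/J^n$. All computations
take place in~$B$. Call a path of length at most $n$ \emph{legal} if none
of its subpaths of length less than $n$ vanishes in $A/J^n$. Call a path
a \emph{relation} if it has length less than $n$ and is not legal, while
all its proper subpaths are legal. We will use three facts repeatedly.
\begin{itemize}
\item By (S2), at most one legal path of a given length begins with a
given arrow, and at most one ends with it.
\item A relation lies in $J^n$, so a path that properly contains a
relation is zero. In particular, a path of length $n$ that is not legal
is zero.
\item The legal paths of length $n$ span $J^n$.
\end{itemize}
If $p$ is a path, we write $p'$ for $p$ without its last arrow.

\medskip

\noindent\textit{Step 1.} We claim that there is no equality
$r=\lambda p\neq0$ in which
\begin{itemize}
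\item $p$ is legal of length $n$, and $r$ is a relation or is legal of
length~$n$;
\item $r$ and $p$ have different first arrows and different last arrows;
\item if $r=\alpha\beta$ has length two, then no legal path of length
two begins with $\alpha$ or ends with~$\beta$.
\end{itemize}
Suppose that there is one, with $p$ going from $i$ to $j$. Then $P=e_iB$
has a basis consisting of the prefixes of $r'$ and of~$p$, and
$\rad P/\kk p$ is a direct sum of two non-zero uniserial modules. An
element of $\soc P$ has the form $ar'+bp'+cp$. Multiplying it by the last
arrow of $r$, which kills $p'$, we find that $a=0$. Multiplying it by the
last arrow of $p$ we then find that $b=0$. So $P$ is a diamond of Loewy
length $n+1$. The hypotheses are self-dual, so $\dim Be_j=\dim P$, and
$P$ is injective over~$B$. Lemma~\ref{lem:tail} gives a contradiction.

Two consequences follow. Different parallel legal paths of length $n$
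have different first and last arrows, and there are at most two of them.
Hence
\begin{equation}\label{eq:basis}
\text{\emph{the non-zero legal paths form a basis of $B$.}}
\end{equation}
Next, a legal path of length $n$ cannot share its first or its last arrow
with a relation $r$ of length at least three, for it would then
contain~$r$. By (S1), such an $r$ is a multiple of a single legal path of
length~$n$. Hence
\begin{equation}\label{eq:long}
\text{\emph{all relations of length at least three are zero in $B$.}}
\end{equation}

\medskip

\noindent\textit{Step 2.} We claim that if $\alpha\beta$ is a relation,
then
\begin{equation}\label{eq:ends}
\text{\emph{each basis path that occurs in $\alpha\beta$ begins with
$\alpha$ or ends with $\beta$.}}
\end{equation}
Suppose that a path $p$ occurs with coefficient $\lambda\neq0$, does not
begin with $\alpha$, and ends with an arrow $\eta\neq\beta$. Let $i$ be
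its source and $P=e_iB$. By Step~1 some legal path of length two begins
with $\alpha$ or ends with~$\beta$. Dualizing if necessary, we assume
that $\alpha\gamma$ is legal for some arrow~$\gamma$.

Let $z=\alpha z_1$ be the longest non-zero legal path that begins
with~$\alpha$. Then $\alpha\beta=\lambda p+\kappa z$ for some
scalar~$\kappa$. If $\kappa=0$, put $a=\alpha$. If $\kappa\neq0$, then
$z$ has length $n$ and is parallel to $p$, so $z=\alpha w\beta$ by~(S1),
and we put $a=\alpha-\kappa\alpha w$. In both cases
\[
a\beta=\lambda p,\qquad a\gamma=\alpha\gamma .
\]
Let $X\subseteq P$ be spanned by $p'$, $p$, $a$ and the prefixes of $z$
of length at least two. By~\eqref{eq:long} it is a submodule, and it is
the string module $M(\eta\beta^{-1}z_1)$ over $A/J^n$. In particular it
is indecomposable. It has the quotients $E_1=M(\gamma)$ and
$E_2=M(\eta\beta^{-1})$, in both of which $a$ survives. Let
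$g\colon X\to E_1\oplus E_2$ be the resulting map, and consider
\[
0\longrightarrow X\xrightarrow{\;(1,\,-g)\;}P\oplus E_1\oplus E_2
\longrightarrow Y\longrightarrow0 .
\]
The three middle factors are unbalanced over $B$, by
Lemma~\ref{lem:tests}. Case (i) applies to $P$, whose socle contains $p$
and~$z$. Case (iv) applies to $E_1=\rad M(\alpha\gamma)$, and case (v)
to~$E_2$. It remains to show that $Y$ is indecomposable.

The image $L$ of $P$ in $Y$ is the quotient of $P$ by the span of the
prefixes of $z$ of length at least three. As a vector space
$Y=L\oplus\kk y$, where $y$ comes from the class of $a$ in~$E_2$. We have
$y\beta=\lambda p$, and all other arrows kill~$y$.

Let $x+cy$ lie in $\soc Y$, with $x\in L$. Then
$xJ\subseteq\kk p\subseteq LJ^3$. Now $L/LJ^3$ is a string module with
two legs of length two, so $x\in LJ^2$. Then $x\beta$ is a combination of
legal paths that end with $\beta$, and does not involve~$p$. This forces
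$c=0$, so $\soc Y\subseteq LJ^2$.

In a decomposition of $Y$, one of the summands contains an element $x+cy$
with $x\notin LJ$. Since $yJ^2=0$, that summand contains $xJ^2=LJ^2$, and
with it the socle of~$Y$. So $Y$ is indecomposable. This contradicts
property (B) and proves~\eqref{eq:ends}.

\medskip

\noindent\textit{Step 3.} We now replace each arrow $\beta$ by
\[
\beta-\sum_qt(\beta,q)\,q ,
\]
where $q$ runs over the legal paths of length $n-1$ parallel to $\beta$
and the $t(\beta,q)$ are scalars. Paths of length two change by elements
of $J^n$ and longer paths do not change, so \eqref{eq:basis} and
\eqref{eq:long} still hold. It suffices to choose the scalars so that the
relations of length two become zero.

Let $c(\alpha\beta,s)$ be the coefficient of the basis path $s$ in the
relation $\alpha\beta$. By~\eqref{eq:ends} we must solve one equation for
each relation $\alpha\beta$ and each parallel basis path $s$ of length
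$n$ that begins with $\alpha$ or ends with~$\beta$:
\[
c(\alpha\beta,s)=
\begin{cases}
t(\beta,q)&\text{if $s=\alpha q$ does not end with $\beta$,}\\
t(\alpha,q)&\text{if $s=q\beta$ does not begin with $\alpha$,}\\
t(\beta,w\beta)+t(\alpha,\alpha w)&\text{if $s=\alpha w\beta$.}
\end{cases}
\]
The unknown $t(\beta,q)$ occurs for at most one pair
$(\alpha\beta,\alpha q)$, and only if $q$ does not begin with~$\beta$. It
occurs for at most one pair $(\beta\epsilon,q\epsilon)$, and only if $q$
does not end with~$\beta$. In particular, the two unknowns in an equation
of the third kind are different and occur nowhere else. The system is
therefore solvable unless, for some $\beta$ and $q$, both pairs are
present and the scalars
\[
\lambda=c(\alpha\beta,\alpha q),\qquad \mu=c(\beta\epsilon,q\epsilon)
\]
are different. Suppose that this happens.

As $q$ neither begins nor ends with $\beta$, the word $\beta q^{-1}$ is a
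band for $A/J^n$. For $t\in\kk$, let $D_t$ be obtained from $M(q)$ by
letting $\beta$ send the generator $x$ to $t\,xq$. Thus $D_0=M(q)$ and
the other $D_t$ are band modules. They are pairwise non-isomorphic, have
the same length, have simple tops and socles, and share the quotient
$M(q')$, whose length is $n-1\geq2$. By Lemma~\ref{lem:chain} we have a
contradiction if $D_\lambda$ and $D_\mu$ are unbalanced. The two
statements are dual, so we consider only~$D_\mu$.

Let $u$ be the source of $\beta$. The kernel $N$ of $e_uB\to D_\mu$
contains $q\epsilon$ and $\beta-\mu q$, and the latter is not in~$NJ$. If
$\top N$ were simple we would have $q\epsilon\in(\beta-\mu q)B$. But the
basis path $q\epsilon$ does not occur in $(\beta-\mu q)s$ for any
path~$s$:
\begin{itemize}
\item If $s$ is trivial this is clear, and if $s=\epsilon$ it is the
definition of~$\mu$.
\item If $s$ is another arrow, then $qs=0$, and $\beta s$ is either legal
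or a relation to which \eqref{eq:ends} applies.
\item If $s$ is longer, then $qs=0$, and by \eqref{eq:long} the path
$\beta s$ is either zero or a basis path that begins with~$\beta$.
\end{itemize}
So $\top N$ is not simple, and $D_\mu$ is unbalanced by
Lemma~\ref{lem:tests}(ii).

The system can therefore be solved. For the new arrows all relations
vanish in $B$ and the non-zero legal paths are a basis, so they give a
string presentation of~$B$.
\end{proof}

The radical is nilpotent, and the algebras $\kk[x]/(x^m)$ are string
algebras. Applying Propositions~\ref{prop:quadratic}
and~\ref{prop:layers} to each block, we obtain the difficult half of our
results.

\begin{Corollary}\label{coro:string}
An algebra with property \textup{(B)} and no projective-injective diamond
is a string algebra.\qed
\end{Corollary}

\section{Ranks and the number of direct factors}\label{sect:ranks}

Suppose that $A/\soc\Pi$ is a string algebra, and choose arrows in $A$
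that give a string presentation of it. The indecomposable $A$-modules are
the direct factors of $\Pi$ and the string and band modules of
$A/\soc\Pi$, and the band modules still lie in homogeneous
tubes~\cite{WW}. For an $A$-module $X$ put
\[
\sigma(X)=\dim X-\sum_{\alpha}\rank(\alpha\colon X\to X),
\]
the sum running over the arrows. That this number counts string factors
is a known observation; see \cite{GLS} for gentle algebras.

\begin{Proposition}\label{prop:ranks}
If $0\to X\to E\to Y\to0$ is exact and $X$ and $Y$ are indecomposable,
then at most two direct factors of $E$ are string modules.
\end{Proposition}

\begin{proof}
The function $\sigma$ is additive on direct sums. It is $1$ on string
modules and $0$ on band modules. Let $P$ be a direct factor of~$\Pi$.
Then $P/\soc P$ is a string module. The rank of an arrow on $P$ exceeds
its rank on $P/\soc P$ by at most one, and only if the arrow ends at the
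vertex of $\soc P$. By (S1), $\sigma(P)\geq\sigma(P/\soc P)+1-2=0$. So
$\sigma(E)$ bounds the number of string factors of~$E$.

If $X$ or $Y$ is a factor of $\Pi$, the sequence splits and there is
nothing to prove. Otherwise we use that the rank of an arrow on $E$ is at
least the sum of its ranks on $X$ and~$Y$. This gives
$\sigma(E)\leq\sigma(X)+\sigma(Y)\leq2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:balanced}]
If $A/\soc\Pi$ is a string algebra, Proposition~\ref{prop:ranks} gives
property~(B). We prove the converse by induction on $\dim A$. If $\Pi=0$
it is Corollary~\ref{coro:string}. Otherwise let $P$ be a direct factor
of~$\Pi$. The algebra $A'=A/\soc P$ has property~(B). Its only
indecomposable projective that is not projective over $A$ is $P/\soc P$,
and its only indecomposable injective that is not injective over $A$ is
$\rad P$. Neither is a diamond. So the projective-injective diamonds of
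$A'$ are the other direct factors of $\Pi$, and the inductive hypothesis
applied to $A'$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:string}]
Proposition~\ref{prop:ranks} shows that (a) implies (b), and (b) clearly
implies~(c). If (c) holds then $A$ has property (B), and by
Corollary~\ref{coro:string} it suffices to exclude a projective-injective
diamond~$P$. Its almost split sequence is
\[
0\longrightarrow\rad P\longrightarrow P\oplus U_1\oplus U_2
\longrightarrow P/\soc P\longrightarrow0,
\]
with $U_1\oplus U_2=\rad P/\soc P$. Suppose that $\tau U_s\cong U_s$.
Then the middle term of the almost split sequence from $U_s$ to $U_s$ has
both $\rad P$ and $P/\soc P$ as direct factors. This is impossible,
because these two modules are not isomorphic and both are longer
than~$U_s$. So none of $P$, $U_1$, $U_2$ is fixed by $\tau$, contrary
to~(c).
\end{proof}

The homogeneous factors really have to be discounted. The next statement
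answers the question on domestic algebras left open in~\cite{SA}.

\begin{Proposition}\label{prop:bands}
Over a string algebra of infinite representation type there is, for each
$n\geq1$, an extension of string modules whose middle term has $n$ direct
factors.
\end{Proposition}

\begin{proof}
Let $b$ be a band, rotated so that its first letter is inverse and its
last letter is direct. Let $f\in\kk[t]$ have degree $n$ and $n$ distinct
non-zero roots. Put a copy of $\kk[t]/(f)$ at each vertex of the cycle
$b$, and let the last letter act by $t$ and the others by the identity.
The resulting module $E$ is a direct sum of $n$ band modules. Take the
whole space at the base vertex and the polynomials of degree at most
$n-2$ at the other vertices. This is a submodule isomorphic to
$M(b^{n-1})$. The quotient is the string module of the word obtained from
$b$ by deleting its first and last letters.
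\end{proof}

\begin{Remark}
The function $\sigma$ is upper semicontinuous. So over any string algebra
a degeneration cannot lower the number of string factors; in finite type
this is the degeneration theorem of~\cite{SA}.

For self-injective algebras, property (B) is a statement about triangles
in the stable category. By Theorem~\ref{thm:balanced}, the self-injective
algebras for which $A/\soc\Pi$ is a string algebra are therefore closed
under triangle equivalences of stable categories. This should be compared
with the results of \cite{Po,AZ} on stably biserial algebras.
\end{Remark}

\section{Mapping cones and gentle algebras}\label{sect:gentle}

A string presentation is \emph{gentle} if $I$ is generated by paths of
length two and, for each arrow $\alpha$, at most one path $\alpha\beta$
and at most one path $\gamma\alpha$ of length two lie in~$I$.

By a theorem of Happel~\cite{Ha2}, an almost split triangle of $\Db(A)$
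ends at an indecomposable object $X$ only if $X$ is perfect, and it then
starts at $\nu X[-1]$, where $\nu$ is the derived Nakayama functor.
Suppose that $X$ is an invariant \emph{module}. Applying $\nu$ to its
minimal projective resolution we get a bounded minimal complex of
injectives, with cohomology $X$ concentrated in degree~$-1$. So there are
minimal resolutions
\begin{equation}\label{eq:res}
0\to P'\to P\to X\to0,\qquad 0\to X\to\nu P'\to\nu P\to0 .
\end{equation}
In particular $\tau X\cong X$. Moreover $X$ is not simple, since
otherwise $\rad P=P'\cong P$.

\begin{Lemma}\label{lem:inv}
Let $A=\kk Q/I$ be a string presentation and $q\notin I$ a path of
positive length from $u$ to~$v$. If $M(q)$ is invariant, there is an
arrow $\gamma\colon u\to v$, different from the first arrow of $q$, such
that $\delta\gamma\notin I$ for every arrow $\delta$ that ends at~$u$.
\end{Lemma}

\begin{proof}
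By~\eqref{eq:res} we have $\Omega M(q)\cong P_v$. On the other hand
$\Omega M(q)=\gamma A\oplus q\epsilon A$. Here $\gamma$ is the other
arrow that starts at $u$ and $\epsilon$ is the arrow with
$q\epsilon\notin I$, and either summand may be absent. If
$q\epsilon A\cong P_v$, then $\epsilon$ is a loop at $v$ and left
multiplication by it is injective on $P_v$, which is absurd. So $\gamma$
exists and ends at~$v$.

Dually, there is an arrow $\gamma'\colon u\to v$, different from the last
arrow of $q$, with $A\gamma'\cong Ae_u$. Hence $\delta\gamma'\notin I$
for every arrow $\delta$ that ends at~$u$. If $\gamma\neq\gamma'$, then
by (S1) the path $q$ begins with $\gamma'$ and ends with~$\gamma$. Its
penultimate arrow $\delta$ then has $\delta\gamma\notin I$ and
$\delta\gamma'\notin I$, contrary to~(S2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gentle}]
Suppose that $A$ is gentle. Its repetitive algebra $\hat A$ is special
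biserial~\cite{Sc}, and $\Db(A)$ is a full triangulated subcategory of
the stable category of finite dimensional $\hat A$-modules~\cite{Ha1}.
The cone of a morphism $X\to Y$ between indecomposable objects is stably
isomorphic to the middle term of an extension of $\Omega^{-1}X$ by~$Y$.
The proof of Proposition~\ref{prop:ranks} applies verbatim to $\hat A$,
so all but at most two direct factors of the cone are band modules. Such
a factor $Z$ has an almost split triangle $Z\to E\to Z\to Z[1]$ in the
stable category. The last morphism of this triangle lies in $\Db(A)$, so
the whole triangle does, and $Z$ is invariant.

Conversely, suppose that $A$ satisfies the condition on cones. Middle
terms of extensions are cones, and invariant modules are fixed by~$\tau$.
By Theorem~\ref{thm:string}, $A$ has a string presentation. Suppose that
this presentation is not gentle. Up to duality we are then in one of two
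cases. In each we define modules $H\subseteq U$ and a surjection
$f\colon V=V_1\oplus V_2\to H$.
\begin{enumerate}
\item[(I)] There are arrows $\alpha$ and $\beta_1\neq\beta_2$ such that
$\alpha\beta_1$ and $\alpha\beta_2$ are paths in~$I$. We put
$U=M(\alpha)$, $H=\rad U$ and $V_s=M(\beta_s)$, and we map each $V_s$
onto~$H$.
\item[(II)] There is a path $\alpha w\beta\in I$, with $\alpha$ and
$\beta$ arrows and $w$ of positive length, none of whose proper subpaths
is in~$I$. We put $U=M(\alpha w)$, $H=\rad U=M(w)$, $V_1=M(w\beta)$ and
$V_2=\soc H$, with the obvious maps to~$H$.
\end{enumerate}
In both cases $S=U/H$ is simple. The kernel $K$ of $f$ is indecomposable:
it is $M(\beta_1^{-1}\beta_2)$ in the first case and $M(\beta)$ in the
second.

Let $C$ be the complex $V\to U$ given by $f$, in degrees $-1$ and~$0$.
The inclusion $H\subseteq U$ defines a morphism $H\to C$, whose cone is
the complex $V\oplus H\to U$. As $f$ takes values in $H$, this cone is
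isomorphic to
\[
V_1[1]\oplus V_2[1]\oplus S .
\]
None of these three factors is invariant. We have seen this for simple
modules. For the others, the arrow $\gamma$ of Lemma~\ref{lem:inv} would
satisfy $\alpha\gamma\notin I$. This contradicts the hypothesis in
case~(I), and it contradicts (S2) in case~(II).

The complex $C$ must therefore be decomposable. Its cohomology modules
$K$ and $S$ are indecomposable, so $C\cong K[1]\oplus S$. This means that
the class of $U$ in $\Ext^1_A(S,H)$ has zero image in $\Ext^2_A(S,K)$,
and so comes from $\Ext^1_A(S,V)$. There is thus a module $Z\supseteq V$
with $Z/V\cong S$, together with a surjection $Z\to U$ that extends~$f$.
Let $z\in Z$ lift the generator of~$U$. Then $z\alpha\in V$, and
$f(z\alpha)$ generates~$H$.

In case (I), some component of $z\alpha$ generates the corresponding
$V_s$, and then $z\alpha\beta_s\neq0$. In case (II), the first component
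generates $V_1$, because $V_2\subseteq\rad H$, and then
$z\alpha w\beta\neq0$. In both cases a path of $I$ acts non-trivially
on~$Z$. This contradiction shows that the presentation is gentle.
\end{proof}

\end{document}
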